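\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\repname}{}
\newtheorem*{repbody}{\repname}
\newenvironment{reptheorem}[1]
  {\renewcommand{\repname}{Theorem~\ref{#1}}\begin{repbody}}{\end{repbody}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fav}{top}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\lab}{lab}
\newcommand{\OPT}{\mathsf{OPT}}

\title{The Max-Distortion of Metric Matching Is\\ Polynomial and Sublinear}
\author{Claude}
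\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study metric distortion in matching under the egalitarian objective. There are
$n$ agents and $n$ items at hidden points of a metric space, each agent ranks the
items from nearest to farthest, and a mechanism must use these rankings to keep the
\emph{longest} edge of a perfect matching short. How close to the optimum can it
get? The best possible ratio, called the \emph{max-distortion}, was known to lie
between $7$ and $O(n^{\log_2 3})$. Hastings and Ramakrishnan, who proved both
bounds, left open whether it is constant and whether it is even $o(n)$.

We answer both questions. Every mechanism, deterministic or randomized, has
max-distortion $\Omega(\sqrt n)$, and a deterministic (exponential-time) mechanism
achieves $O(n\log\log n/\sqrt{\log n})$. The mechanism adapts the plan that
Charikar, Haqi, Hastings, Huang, and Ramakrishnan introduced for the sum objective:
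find a cheap partial matching, then complete it along alternating paths guided by
clusters. The new ingredient is a rigidity property of metrics that induce the same
rankings. It lets us represent each cluster by a \emph{metric} instead of an agent.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An assignment is often judged by the person it serves worst. A school district
cannot defend a two-hour commute by pointing to a good average, and a paper sent to
a reviewer from an unrelated field gains nothing from the good matches made
elsewhere. Yet the mechanisms that make these decisions seldom see costs. They see
rankings, and a ranking does not say whether an agent's tenth choice is a minor
inconvenience or a disaster.

The \emph{metric distortion} framework \cite{ABP15} measures what is lost in this
way. In its matching version \cite{CFFHT24}, $n$ agents and $n$ items occupy a metric
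space, and the mechanism learns only the order of the items by distance from each
agent. Most work evaluates a matching by the sum of its edge lengths. We evaluate it
by the largest edge length. The \emph{max-distortion} of a mechanism is the worst
ratio between this quantity and its optimum, over all rankings and all metrics that
could have produced them.

Hastings and Ramakrishnan \cite{HR25} began the study of this objective in general
metric spaces. They showed that a variant of the \emph{RepMatch} mechanism of Anari,
Charikar, and Ramakrishnan \cite{ACR23} has max-distortion $O(n^{\log_2 3})$, where
$\log_2 3\approx 1.585$, and they proved a lower bound of $7$. They also found that
the tree instances behind the $\Omega(\log n)$ lower bound for the sum cannot force
more than $7$ for the maximum. This left two questions, one at each end of a very
wide gap.
\begin{quote}
\emph{Does some mechanism have constant max-distortion? Does any mechanism have
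max-distortion $o(n)$?}
\end{quote}
For the sum objective, the linear barrier was recently broken by Charikar, Haqi,
Hastings, Huang, and Ramakrishnan \cite{CHHHR26}, who obtained $O(n^{\log_4 3})$.
Their paper does not treat the maximum, and the general conversion from one objective
to the other loses a factor of $n$ \cite{HR25}. So no bound for the sum, however
strong, answers the second question through that conversion.

\subsection{Our contributions and technical overview}

We show that the answers are no and yes, respectively. The lower bound
(Section~\ref{sec:lower}) is short and can be read on its own. The upper bound
(Section~\ref{sec:upper}) rests on the structural results of
Section~\ref{sec:rigid}. Table~\ref{tab:results} collects the bounds. We do not
determine the exact order of the max-distortion.

\subsubsection{A polynomial lower bound}

\begin{theorem}\label{thm:lower}
For every $n\ge2$, every matching mechanism, deterministic or randomized, has
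max-distortion at least $\sqrt{n/72}$.
\end{theorem}

We arrange the agents along a path and add one special item. In one metric the
special item is next to the left end, and in another it is next to the right end. We
want every agent to be at distance about $k$ from it in at least one of the two. The
obstacle is that the rankings must be the same in both metrics. An agent next to the
special item is also close to everything she prefers to it, so the metric must be
shrunk by a factor of about $k$ around her. We undo the shrinking so gradually that
no ranking reveals it. This takes about $k^2$ agents, which allows
$k\approx\sqrt n$.

The instance also gives polynomial lower bounds for other objectives. The
\emph{top-$q$ cost} is the sum of the $q$ largest edge lengths, and the
\emph{fairness ratio} \cite{GHK18,HR25} is the largest top-$q$ distortion over all
$q$.

\begin{corollary}\label{cor:norms}
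Every mechanism has fairness ratio $\Omega(\sqrt n)$. It has distortion
$\Omega(n^{1/2-1/p})$ for the $\ell_p$ norm of the edge lengths, and distortion
$\Omega(\sqrt{n/q})$ for the top-$q$ cost whenever $q$ divides $n$.
\end{corollary}

\subsubsection{Rigidity of consistent metrics}

The slow pace in this construction is forced. Suppose that two agents are close in
one metric and far apart in another. Distances are symmetric, so the first metric is
shrunk relative to the second around \emph{both} of them. Repeating this observation
carries the comparison across long distances with little loss. One consequence is
that our lower bound is the best that two metrics can give.

\begin{theorem}\label{thm:two}
For any two metrics consistent with the same rankings, some perfect matching has a
longest edge within a factor $O(\sqrt n)$ of the optimum in both.
\end{theorem}

\subsubsection{Cluster completion and sublinear max-distortion}

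A mechanism must do well in all consistent metrics at once, which is much harder.

\begin{theorem}\label{thm:upper}
There is a deterministic matching mechanism with max-distortion
$O\bigl(n\log\log n/\sqrt{\log n}\bigr)$.
\end{theorem}

We follow the plan of \cite{CHHHR26}. They build a cheap partial matching that
leaves little to repair. They then repair it along alternating paths, using clusters
that are formed by repeatedly merging two groups and keeping one representative. A
reassigned agent receives an arbitrary item of her cluster and pays its diameter. We
cannot afford this, since our clusters may have linear diameter. Instead, the
representative of a cluster will be a \emph{scenario}: a consistent metric together
with a matching that is short in that metric. The alternating paths follow this
matching.

Each agent first picks the scenario that is least shrunk around her. By rigidity,
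its matching is short in \emph{every} consistent metric throughout a region that we
call its \emph{zone}. We divide the agents among the zones by region growing, so
that different scenarios compete for items at only $O(\log n/\log\log n)$ places.
Discarding the competing edges gives the partial matching. An alternating path may
still be long, but it can switch scenarios only at these few places. We show that so
few pieces can be merged into a single zone, whose scenario then completes the
matching. The mechanism takes exponential time, and we have not optimized constants.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lccl@{}}
\toprule
 & Previous & This paper & Pointer\\
\midrule
Max-distortion, lower bound & $7$ & $\Omega(\sqrt n)$ & Theorem~\ref{thm:lower}\\
Max-distortion, upper bound & $O(n^{\log_2 3})$ & $O(n\log\log n/\sqrt{\log n})$
  & Theorem~\ref{thm:upper}\\
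Max-distortion, two candidate metrics & --- & $\Theta(\sqrt n)$
  & Theorems~\ref{thm:lower}, \ref{thm:two}\\
Fairness ratio, lower bound & $\Omega(\log n)$ & $\Omega(\sqrt n)$
  & Corollary~\ref{cor:norms}\\
\bottomrule
\end{tabular}
\caption{Old and new bounds. The earlier bounds on max-distortion are from
\cite{HR25}, and the logarithmic bound is from \cite{ACR23}.}
\label{tab:results}
\end{table}

\subsection{Related work}

\paragraph{Metric Distortion for Matching.}
For the sum objective, Caragiannis et al.\ \cite{CFFHT24} proved that Serial
Dictatorship has distortion $2^n-1$ and that a random order brings this down to
$O(n)$. RepMatch \cite{ACR23} was the first deterministic mechanism with polynomial
distortion. Haqi and Oveis Gharan \cite{HO26} showed that randomness can be removed
at a polylogarithmic cost, which also applies to the mechanism of \cite{CHHHR26}.

\paragraph{Fairness Objectives.}
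In voting, a small distortion for the sum implies a small fairness ratio
\cite{GHK18}. For matching on the line, Filos-Ratsikas et al.\ \cite{FGLRV25}
achieve distortion $3$ for all top-$q$ costs, and Hastings and Richter \cite{HRi26}
extend this to a model with predictions. Anshelevich and Zhu \cite{AZ21} obtain
constant distortion when the distances between items are known. Like them, we use an
agent's favorite item as a stand-in for her location. Theorem~\ref{thm:lower} shows
that constant guarantees need some assumption of this kind.

\paragraph{Ordinal Embedding.}
Distance comparisons determine a dense Euclidean point set approximately, up to a
similarity \cite{KL14,Ari17,EJ19}. Our rigidity lemmas are in the same spirit. They
concern arbitrary metrics, with a short perfect matching in place of the density
assumption. Our proofs also borrow two classical devices: the midpoint construction
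of alphabetic codes \cite{GM59} in Lemma~\ref{lem:chain}, and region growing
\cite{Awe85,GVY96,LR99} in Lemma~\ref{lem:labeling}.

\section{Preliminaries}\label{sec:prelims}

An \emph{instance} $\sigma$ consists of a set $A$ of $n$ agents, a set $B$ of $n$
items, and a strict ranking $\succ_a$ of $B$ for each agent $a$. We write $\fav(a)$
for her first choice. Logarithms are in base $2$.

\paragraph{Metric spaces.}
As in \cite{HR25,CHHHR26}, a metric on $A\cup B$ may put distinct points at distance
zero. It is \emph{consistent} with $\sigma$ if $d(a,b)\le d(a,b')$ whenever
$b\succ_a b'$. The set of consistent metrics is $\rho(\sigma)$.

\paragraph{Distortion.}
For a perfect matching $M$, let $\cost(M,d)=\max_{a\in A}d(a,M(a))$, and let
$\OPT(d)=\min_M\cost(M,d)$. The max-distortion of a mechanism $\mathcal M$ is
\[
 \sup_{\sigma}\ \sup_{d\in\rho(\sigma)}
 \frac{\mathbb E_{M\sim\mathcal M(\sigma)}[\cost(M,d)]}{\OPT(d)},
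\]
where $\sigma$ ranges over instances with $n$ agents, and $0/0$ is read as $1$.

\paragraph{Scenarios.}
A \emph{scenario} $u$ is a pair $(d_u,M_u)$ in which $d_u\in\rho(\sigma)$ and $M_u$
is a perfect matching with $\cost(M_u,d_u)\le1$. If $d$ is consistent and
$\varepsilon>0$, then $d/(\OPT(d)+\varepsilon)$ and an optimal matching form a
scenario. So a matching that costs at most $D$ in every scenario costs at most
$D\cdot\OPT(d)$ in every consistent metric $d$.

In every scenario, $d_u(a,\fav(a))\le1$ for every agent $a$. We write $\diam_u$ for
diameter under $d_u$, and we put
\[
 P_u(a,R)=\{b\in B: d_u(a,b)\le R\}.
\]
This set is a prefix of $a$'s ranking. Hence \emph{any two such sets for the same
agent are nested}, even if they come from different scenarios. We also use the
rankings through the next two lemmas.

\begin{lemma}[Witness]\label{lem:witness}
If agents $x,y$ and scenarios $u,v$ satisfy $d_u(x,y)\le\alpha$ and
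$d_v(x,y)>\beta$, then $P_v(y,\beta-1)\subseteq P_u(y,\alpha+1)$.
\end{lemma}
\begin{proof}
We have $d_v(y,\fav(x))>\beta-1$, so $y$ prefers every $b\in P_v(y,\beta-1)$ to
$\fav(x)$. Therefore $d_u(y,b)\le d_u(y,\fav(x))\le\alpha+1$.
\end{proof}

\begin{lemma}[Star]\label{lem:star}
Let $z$ be an agent and $Y$ a nonempty set of agents. Suppose each $y\in Y$ has a
scenario $u_y$ with $d_{u_y}(z,y)\le R$. Then one of these scenarios puts all of $Y$
within distance $R+2$ of $z$.
\end{lemma}
\begin{proof}
Choose $y^*\in Y$ so that $z$ ranks $\fav(y^*)$ as low as possible, and let
$u=u_{y^*}$. For every $y\in Y$,
$d_u(z,y)\le d_u(z,\fav(y))+1\le d_u(z,\fav(y^*))+1\le R+2$.
\end{proof}

\section{A Polynomial Lower Bound}\label{sec:lower}

\begin{reptheorem}{thm:lower}
For every $n\ge2$, every matching mechanism, deterministic or randomized, has
max-distortion at least $\sqrt{n/72}$.
\end{reptheorem}

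Let $k=\lfloor\sqrt{n/2}\rfloor$. The agents are $a_1,\dots,a_n$, and the items are
$b_1,\dots,b_{n-1}$ and a special item $c$. A \emph{profile} is a function
$h\colon\{1,\dots,n\}\to[1,k]$ with $|h(i+1)-h(i)|\le1/k$ for all $i<n$. The value
$h(i)$ serves both as the distance from position $i$ to $c$ and as the local scale
of the path. Define
\[
 F_h(a_i,c)=h(i),\qquad
 F_h(a_i,b_j)=
 \begin{cases}
  h(i)\,|i-j|/k & \text{if } |i-j|\le k,\\
  \max\{h(i),h(j)\} & \text{if } |i-j|>k.
 \end{cases}
\]
In the first case, agent $a_i$ measures nearby items as if the scale were constant
around her. Her error is at most $1$, and an additive constant absorbs it.

\begin{lemma}[Realizing a Profile]\label{lem:profile}
For every profile $h$, there is a metric $d_h$ with $d_h(a,b)=F_h(a,b)+2$ for every
agent $a$ and item $b$.
\end{lemma}
\begin{proof}
Form a path on $\{1,\dots,n\}$ in which the edge $\{i,i+1\}$ has length
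$\min\{h(i),h(i+1)\}/k$, and let $p$ be its path metric. Every edge has length at
least $1/k$, so $|h(i)-h(j)|\le p(i,j)$. Add a point $*$ and define
\[
 \mu(i,j)=\min\bigl\{p(i,j),\ \max\{h(i),h(j)\}\bigr\},\qquad \mu(i,*)=h(i).
\]
We check that $\mu$ is a metric. We have $|h(i)-h(j)|\le\mu(i,j)\le h(i)+h(j)$,
which handles the triangles containing $*$. Now take positions $i,j,l$. If
$\mu(i,j)=p(i,j)$ and $\mu(j,l)=p(j,l)$, then
$\mu(i,l)\le p(i,l)\le\mu(i,j)+\mu(j,l)$. Otherwise we may assume by symmetry that
$\mu(j,l)=\max\{h(j),h(l)\}$, and then
\[
 \mu(i,l)\le\max\{h(i),h(l)\}\le|h(i)-h(j)|+\max\{h(j),h(l)\}\le\mu(i,j)+\mu(j,l).
\]

Place $a_i$ and $b_i$ at position $i$, and place $c$ at $*$. We claim that
$|\mu-F_h|\le1$ on all agent--item pairs. The two agree on pairs containing $c$. If
$|i-j|\le k$, then $h$ stays within $1$ of $h(i)$ between $i$ and $j$, so
$|p(i,j)-F_h(a_i,b_j)|\le1$. The claim follows because
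$\max\{h(i),h(j)\}\ge F_h(a_i,b_j)$. If $|i-j|>k$, then $\mu(i,j)\le F_h(a_i,b_j)$.
Between $i$ and $j$, the $k$ edges nearest the endpoint with the larger value of $h$
have total length at least $F_h(a_i,b_j)-1$, which gives the other direction.

Define $e=F_h+2-\mu\in[1,3]$ on agent--item pairs, and $e=2$ on pairs of distinct
agents and pairs of distinct items. Every triangle has a side of length $2$, and its
other two sides lie in $[1,3]$. So $e$ is a metric, and we can take $d_h=\mu+e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider the mirror-image profiles
\[
 h(i)=\min\{k,\ 1+(i-1)/k\},\qquad h'(i)=h(n+1-i).
\]
Since $n-1\ge2k(k-1)$, every position $i$ has $h(i)=k$ or $h'(i)=k$.

\paragraph{The rankings.}
Suppose that $h'(i)=k$. Agent $a_i$ first ranks the items $b_j$ with $|i-j|\le k$, in
nondecreasing order of $|i-j|$. She ranks $c$ next, and then the remaining items
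$b_j$ in nondecreasing order of $h(j)$. The function $F_h(a_i,\cdot)$ is
nondecreasing along this ranking. So is $F_{h'}(a_i,\cdot)$, which equals $|i-j|$
before $c$ and equals $k$ from $c$ onward. If $h'(i)<k$, then $h(i)=k$, and we
exchange the roles of the profiles. Thus $d_h$ and $d_{h'}$ are consistent with the
same instance.

\paragraph{The costs.}
Under $d_h$, match $a_1$ to $c$ and every other $a_i$ to $b_{i-1}$. Under $d_{h'}$,
match $a_n$ to $c$ and every other $a_i$ to $b_i$. This shows that both optima are
at most $3$. On the other hand, every perfect matching $M$ gives $c$ to some agent,
and she is at distance $k+2$ from $c$ in one of the two metrics. Hence
$\cost(M,d_h)+\cost(M,d_{h'})\ge k+2$. Any distribution over matchings therefore has
expected cost at least $(k+2)/2$ in one of the metrics, and the max-distortion is at
least $(k+2)/6\ge\sqrt{n/72}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
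The fairness ratio is at least the top-$1$ distortion. In the instance above, both
optimal $\ell_p$ norms are at most $3n^{1/p}$, and the $\ell_p$ norm of a matching is
at least its longest edge. For the top-$q$ cost we may assume $n/q\ge2$. Take the
instance with $n/q$ agents and replace each agent and item by $q$ collocated copies.
Both optima are at most $3q$. Summed over the two metrics, the $q$ agents who receive
copies of $c$ pay at least $q(k+2)$, where now $k=\lfloor\sqrt{n/(2q)}\rfloor$.
\end{proof}

\section{Rigidity of Consistent Metrics}\label{sec:rigid}

The results of this section share one form. Different parts of a structure are small
in different scenarios, and we find one of those scenarios in which the whole
structure is small. Section~\ref{sec:chains} does this for chains of small sets,
Section~\ref{sec:cycles} for alternating cycles, and Section~\ref{sec:merging} for a
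few long sequences. Fix an instance throughout.

\subsection{Chains of Small Sets}\label{sec:chains}

A \emph{chain} from $x$ to $y$ is a sequence $W_1,\dots,W_q$ of sets of agents such
that $x\in W_1$, $y\in W_q$, and consecutive sets intersect. If two nonconsecutive
sets intersect, we may delete the sets between them. Repeating this gives a
\emph{reduced} chain, in which each agent belongs to at most two sets.

\begin{lemma}[Chain Bound]\label{lem:chain}
Let $W_1,\dots,W_q$ be a chain, and let $u_1,\dots,u_q$ be scenarios with
$\diam_{u_i}(W_i)\le w_i$. Then $W_1\cup\dots\cup W_q$ has diameter at most
$4\sum_i(w_i+4)$ in one of these scenarios.
\end{lemma}
\begin{proof}
Let $T=\sum_i(w_i+4)$. Lay intervals of lengths $w_1+4,\dots,w_q+4$ end to end in
$[0,T)$, and represent $W_i$ by the midpoint of the $i$th interval. Consider the
half-open intervals obtained from $[0,T)$ by repeated halving. We claim that if such
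an interval $I$ contains at least two midpoints, then the union of the sets
represented in $I$ has diameter at most $4|I|-4$ in one of their scenarios. The case
$I=[0,T)$ proves the lemma for $q\ge2$, and the case $q=1$ is trivial.

The claim is vacuous for short intervals, and we argue by induction on the length.
If a half of $I$ contains at least two midpoints, its union has diameter at most
$2|I|-4$ in one of its scenarios. The same holds if it contains only the midpoint of
$W_i$. Indeed, $I$ contains another midpoint, at distance at least $(w_i+4)/2$, so
$w_i\le2|I|-4$. If one half contains no midpoint, we are done. Otherwise the two
unions share an agent $z$. By Lemma~\ref{lem:star}, one of the two scenarios puts
both unions within distance $2|I|-2$ of $z$.
\end{proof}

\subsection{Alternating Cycles}\label{sec:cycles}

For scenarios $u$ and $v$, a \emph{$(u,v)$-cycle} is a sequence of distinct agents
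$a_0,\dots,a_{\ell-1}$ with $M_v(a_i)=M_u(a_{i+1})$ for all $i$, where indices are
taken modulo $\ell$. We allow $\ell=1$, so the $(u,v)$-cycles partition $A$.
Reversing a $(u,v)$-cycle gives a $(v,u)$-cycle.

\begin{lemma}[Cycle Bound]\label{lem:cycle}
There is an absolute constant $C_0\ge1$ with the following property. For every
$(u,v)$-cycle $a_0,\dots,a_{\ell-1}$, there is $w\in\{u,v\}$ such that
\[
 d_w(a_i,a_j)\le C_0\bigl(|i-j|+\sqrt\ell\bigr)\qquad\text{for all integers } i,j.
\]
\end{lemma}

The difficulty is that items have no rankings, so two agents who compete for an item
can be far apart in both scenarios. We show that such gaps are rare. Write
$b_i=M_v(a_i)=M_u(a_{i+1})$ and define
\[
 g_i=\min\{d_u(a_i,b_i),\,d_v(a_{i+1},b_i)\},\qquad
 G(i,j)=\sum_{i\le l<j}(g_l+5).
\]
The agents $a_i$ and $a_{i+1}$ are within distance $g_i+1$ in $u$ or in $v$. So
Lemma~\ref{lem:chain} gives, for $i<j$,
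\begin{equation}\label{eq:arc}
 \min_{w\in\{u,v\}}\diam_w\{a_i,\dots,a_j\}\le4\,G(i,j).
\end{equation}

\begin{claim}\label{clm:hops}
Let $s$ be a positive integer and let $p\le q$. Suppose that
$P_v(a_p,4s)\subseteq P_u(a_p,4s)$ and $G(p,q+1)\le s^2/4$. Then there are indices
$p=i_0<\dots<i_h<i_{h+1}=q+1$ such that:
\begin{enumerate}[label=(\alph*),noitemsep]
\item if $i_k\le i<i_{k+1}$, then $a_i$, $b_i$, and $a_{i+1}$ are within
$d_u$-distance $6s$ of $a_{i_k}$;
\item $G(i_k,i_{k+1}+1)>s/2$ for every $k<h$.
\end{enumerate}
\end{claim}
\begin{proof}
We choose the indices in order, maintaining the invariant
\[
 P_v(a_{i_k},\beta_k)\subseteq P_u(a_{i_k},\alpha_k),\qquad\text{where }
 \alpha_k=4s+2k\text{ and }\beta_k=4s-2k.
\]
It holds for $k=0$. Suppose that $i_k\le q$ has been chosen and $k<s$, and write
$x=a_{i_k}$. Let $j=i_{k+1}$ be the least index in $[i_k,q]$ with
$d_u(x,b_j)>\alpha_k$. If there is none, set $h=k$ and $i_{k+1}=q+1$. In either case
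(a) holds for $k$, because $d_u(b_i,a_{i+1})\le1$ for all $i$ and
$\alpha_k+1\le6s$.

Suppose that $j$ exists. The invariant gives $d_v(x,b_j)>\beta_k\ge2s+2$. Since
$d_v(a_j,b_j)\le1$, we have $j>i_k$, and
\[
 d_v(x,a_j)>\beta_k-1,\qquad d_u(x,a_j)\le\alpha_k+1,\qquad
 d_u(x,a_{j+1})>\alpha_k-1.
\]
By Lemma~\ref{lem:witness}, the first two inequalities give the invariant for $k+1$.
By the first and third, $\{a_{i_k},\dots,a_{j+1}\}$ has diameter more than $2s$ in
both scenarios. So \eqref{eq:arc} gives (b) for $k$.

Each index contributes to at most two of the sums in (b). If we ever chose
$i_s\le q$, we would get $2G(p,q+1)>s^2/2$, contrary to the hypothesis. So the
process stops with $h<s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
We proceed in three steps. Write $G^*=G(0,\ell)$.

\paragraph{Large gaps are far apart.}
For every positive integer $s$ and all $p\le q$, we claim that
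\begin{equation}\label{eq:sep}
 g_{p-1}>12s\ \text{ and }\ g_q>12s\quad\Longrightarrow\quad G(p,q+1)>s^2/4.
\end{equation}
Since $d_v(a_p,b_{p-1})>12s$, agent $a_p$ prefers every item of $P_v(a_p,4s)$ to
$b_{p-1}=M_u(a_p)$. Hence $P_v(a_p,4s)\subseteq P_u(a_p,1)\subseteq P_u(a_p,4s)$. If
$G(p,q+1)\le s^2/4$, then Claim~\ref{clm:hops}(a) would give
$g_q\le d_u(a_q,b_q)\le12s$. This proves \eqref{eq:sep}.

\paragraph{The gaps have linear total size.}
Fix $i<j$, and let $N_s$ count the indices $l\in[i,j)$ with $g_l>12s$. Applying
\eqref{eq:sep} to consecutive such indices gives $N_s\le1+4G(i,j)/s^2$. Applying it
to $l$ and $l+\ell$ shows that $N_s=0$ when $s\ge2\sqrt{G^*}$. As
$\sum_{s\ge97}s^{-2}\le1/96$,
\[
 G(i,j)\le(5+12\cdot97)(j-i)+12\sum_{s\ge97}N_s
 \le1169(j-i)+24\sqrt{G^*}+\tfrac12G(i,j).
\]
The case $(i,j)=(0,\ell)$ gives $G^*=O(\ell)$. Substituting this back,
\begin{equation}\label{eq:linear}
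 G(i,j)=O\bigl(j-i+\sqrt\ell\bigr).
\end{equation}

\paragraph{One scenario serves the whole cycle.}
Let $s=\lceil3\sqrt{G^*}\rceil$. The prefixes $P_u(a_0,4s)$ and $P_v(a_0,4s)$ are
nested. After exchanging $u$ and $v$ and reversing the cycle if necessary, we may
assume that the first contains the second. Since $G(0,2\ell)=2G^*\le s^2/4$,
Claim~\ref{clm:hops} applies with $p=0$ and $q=2\ell-1$.

By periodicity, it suffices to treat $0\le i\le j<2\ell$. Say
$i_k\le i<i_{k+1}$ and $i_{k'}\le j<i_{k'+1}$. Part (a) gives
$d_u(a_i,a_j)\le6s(k'-k+2)$, and part (b) gives $(k'-k-1)s/2\le2G(i,j+1)$. Therefore
$d_u(a_i,a_j)\le24G(i,j+1)+18s$, and \eqref{eq:linear} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
First take two scenarios $u$ and $v$. If Lemma~\ref{lem:cycle} selects $u$ on a
$(u,v)$-cycle, match the agents of that cycle by $M_v$. These edges have length at
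most $1$ in $v$, and in $u$ they have length
$d_u(a_i,b_i)\le d_u(a_i,a_{i+1})+1=O(\sqrt n)$. On the other cycles use $M_u$,
symmetrically. The result is a perfect matching of cost $O(\sqrt n)$ in both
scenarios. Given two consistent metrics, rescale them to scenarios as in
Section~\ref{sec:prelims}. There are finitely many matchings, so one of them works
for arbitrarily small $\varepsilon$.
\end{proof}

\subsection{Merging Long Sequences}\label{sec:merging}

The next lemma carries a comparison between two scenarios from the start of a
sequence to all of it. The comparison must be made at a scale $S$ that exceeds the
geometric mean of the step size and the total length.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $1\le s\le T$, $0<\eta\le1$, and $S=24\sqrt{sT}/\eta$. Let $x_0,\dots,x_q$ be
agents, and let $0=\tau_0\le\dots\le\tau_q\le T$ satisfy $\tau_{i+1}-\tau_i\le s$.
Suppose that scenarios $u,v$ satisfy $P_v(x_0,S)\subseteq P_u(x_0,S)$ and
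\[
 d_v(x_i,x_j)\le\tau_j-\tau_i+s\qquad\text{for all } i\le j.
\]
Then, for all $i\le j$,
\[
 d_u(x_i,x_j)\le(1+\eta)(\tau_j-\tau_i)+4S
 \qquad\text{and}\qquad P_v(x_i,1)\subseteq P_u(x_i,3S).
\]
\end{lemma}
\begin{proof}
Let $J=\lceil3T/(2S)\rceil$. The choice of $S$ gives
$4sJ\le6sT/S+4s\le\eta S/3$. We choose indices $0=i_0<i_1<\cdots$, maintaining
\[
 P_v(x_{i_k},\beta_k)\subseteq P_u(x_{i_k},\alpha_k),\qquad\text{where }
 \alpha_k=S+4sk\text{ and }\beta_k=S-4sk.
\]
Suppose that $i_k$ has been chosen and $k<J$, and write $x=x_{i_k}$. Let $j$ be the
largest index such that $x_{i_k},\dots,x_j$ are all within $d_v$-distance
$\beta_k-1$ of $x$. Call these terms the $k$th \emph{segment}. For each $y$ in the
segment, $P_v(y,1)\subseteq P_v(x,\beta_k)\subseteq P_u(x,\alpha_k)$. Since
$\fav(y)\in P_v(y,1)$, it follows that
\begin{equation}\label{eq:segment}
 d_u(x,y)\le\alpha_k+1\le(1+\eta/3)S,\qquad\text{and so}\qquad
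 P_v(y,1)\subseteq P_u(y,3S).
\end{equation}
If $j=q$, we stop. Otherwise we set $i_{k+1}=j$. Consecutive terms are within
$d_v$-distance $2s$, so $d_v(x,x_j)>\beta_k-1-2s$. Together with
\eqref{eq:segment}, Lemma~\ref{lem:witness}, and $s\ge1$, this gives the invariant
for $k+1$. It also gives
\begin{equation}\label{eq:progress}
 \tau_{i_{k+1}}-\tau_{i_k}>\beta_k-1-3s\ge\beta_{k+1}\ge(1-\eta/3)S.
\end{equation}
Choosing $i_J$ would force $T>2JS/3$, which is false. So the process stops at some
$k<J$, and the segments cover the sequence.

The second conclusion is now \eqref{eq:segment}. For the first, let $x_i$ and $x_j$
lie in segments $k\le k'$. By \eqref{eq:segment},
$d_u(x_i,x_j)\le(k'-k+2)(1+\eta/3)S$. By \eqref{eq:progress},
$(k'-k-1)(1-\eta/3)S\le\tau_j-\tau_i$. It remains to use
$1+\eta/3\le(1+\eta)(1-\eta/3)$.
\end{proof}

Call a sequence of agents \emph{$(\lambda,s)$-slow} in a scenario $u$ if
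$d_u(x_i,x_j)\le\lambda|i-j|+s$ for all $i,j$. When we \emph{concatenate} pieces, the
last term of each piece is identified with the first term of the next. We now merge
pieces two at a time and keep one of their two representatives, as in RepMatch
\cite{ACR23,HR25,CHHHR26}. Here the representatives are scenarios, and we keep the
one that is more shrunk where the pieces meet.

\begin{lemma}[Merging]\label{lem:merge}
Let $\lambda\ge1$ and $s\ge3\lambda$, and let $r\ge0$ be an integer. Define
\[
 Q=6\lambda n\,(120(r+1))^2,\qquad s_k=Q\,(s/Q)^{2^{-k}},
\]
and assume that $s_{r+1}\le n$. Consider a nonempty family of sequences that start at
the same agent $z$. Suppose that each has at most $2n$ terms and is a concatenation
of at most $2^r$ pieces, and that each piece is $(\lambda,s)$-slow in a scenario
attached to it. Then one of the attached scenarios makes every sequence in the family
$(3\lambda,s_{r+1})$-slow.
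\end{lemma}
\begin{proof}
Put $\eta=1/(r+1)$, $T=6\lambda n$, $\lambda_k=(1+\eta)^k\lambda$, and
$S_k=24\sqrt{s_kT}/\eta$. Then $s_0=s$ and $s_{k+1}=5S_k$. The sequence $s_k$ is
increasing, because $s_{r+1}\le n<Q$ forces $s<Q$. So for $k\le r+1$ we have
$\lambda_k\le3\lambda\le s_k\le T$, and hence $s_k\le S_k$. Thus
Lemma~\ref{lem:transfer}, with $\tau_i=\lambda_ki$, applies at scale $S_k$ to every
$(\lambda_k,s_k)$-slow sequence with at most $2n$ terms.

We show by induction on $k\le r$ that a concatenation of at most $2^k$ consecutive
pieces is $(\lambda_k,s_k)$-slow in the scenario of one of them. This is given for a
single piece. For the step from $k$ to $k+1$, split the concatenation at an agent $y$
into two parts with at most $2^k$ pieces each. They are $(\lambda_k,s_k)$-slow in
scenarios $u$ and $v$, which we name so that $P_v(y,S_k)\subseteq P_u(y,S_k)$. Apply
Lemma~\ref{lem:transfer} to the part of $v$, read starting from $y$. That part is
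$(\lambda_{k+1},4S_k)$-slow in $u$. By the triangle inequality through $y$, the whole
concatenation is $(\lambda_{k+1},4S_k+s_k)$-slow in $u$, and
$4S_k+s_k\le s_{k+1}$.

Each sequence of the family is now $(\lambda_r,s_r)$-slow in an attached scenario.
Among these scenarios, choose $u$ with the largest prefix $P_u(z,S_r)$. One more
application of Lemma~\ref{lem:transfer} shows that every sequence is
$(\lambda_{r+1},4S_r)$-slow in $u$.
\end{proof}

\section{Sublinear Max-Distortion via Cluster Completion}\label{sec:upper}

\begin{reptheorem}{thm:upper}
There is a deterministic matching mechanism with max-distortion
$O\bigl(n\log\log n/\sqrt{\log n}\bigr)$.
\end{reptheorem}

Section~\ref{sec:zones} identifies edges that are short in every scenario.
Section~\ref{sec:balls} finds two kinds of sets that a single scenario can serve with
such edges. Section~\ref{sec:partial} uses the first kind to build a partial
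matching, and Section~\ref{sec:completion} uses the second kind to complete it.

We may assume that $n$ is sufficiently large, since Serial Dictatorship has bounded
max-distortion for bounded $n$. Let $m=2^r$ be the largest power of two that is at
most $\log n/(8\log\log n)$. For an absolute constant $\kappa\ge1$ chosen in
Section~\ref{sec:together}, set
\[
 \omega=\lceil\sqrt n\,\rceil,\qquad
 L=\left\lceil\frac{\kappa\,n(\log\log n)^2}{\log n}\right\rceil,\qquad
 C_1=1000\,C_0,\qquad t=24\,C_1\sqrt{2nL}.
\]
Note that $\omega=o(L)$ and $L=o(n)$.

\subsection{Zones and Safe Edges}\label{sec:zones}

Call a set $W$ of agents \emph{$u$-compact} if $\diam_u(W)\le C_1\min\{|W|,L\}$.

\begin{definition}[Labels and Zones]\label{def:zones}
For each agent $z$, fix a scenario $u$ that minimizes $|P_u(z,t)|$. We call $u$ a
\emph{label} and $z$ its \emph{owner}, and we regard labels with different owners as
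different. The \emph{zone} $Z_u$ is the set of agents reachable from $z$ by a chain
of $u$-compact sets. An edge is \emph{safe} if it has the form $\{a,M_u(a)\}$ for a
label $u$ with $a\in Z_u$.
\end{definition}

Singletons are compact, so every zone contains its owner. We will often use that
\emph{a $u$-compact set that meets $Z_u$ is contained in $Z_u$}.

\begin{lemma}[Safe Edges Are Short]\label{lem:safe}
Every safe edge has length at most $3t$ in every scenario.
\end{lemma}
\begin{proof}
Let $v$ be a label with owner $z$, let $a\in Z_v$, and let $u$ be any scenario.
Prefixes are nested, so the choice of $v$ gives $P_v(z,t)\subseteq P_u(z,t)$. Take a
reduced chain $W_1,\dots,W_q$ of $v$-compact sets from $z$ to $a$. Put $x_0=z$ and
$x_q=a$, and choose $x_i\in W_i\cap W_{i+1}$ for $0<i<q$. Let
$\tau_i=C_1\sum_{l\le i}\min\{|W_l|,L\}$. Then $d_v(x_i,x_j)\le\tau_j-\tau_i$ for
$i\le j$, and $\tau_q\le2C_1n$ because the chain is reduced. Lemma~\ref{lem:transfer}
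applies with $s=C_1L$, $T=2C_1n$, $\eta=1$, and $S=t$. It gives
$M_v(a)\in P_v(a,1)\subseteq P_u(a,3t)$.
\end{proof}

It remains to find a perfect matching made of safe edges.

\subsection{Sets That Fit in One Zone}\label{sec:balls}

We use two notions of distance between agents, one built from small sets and one from
long sequences.

\begin{definition}[Tiles]
A \emph{tile} with label $u$ is a set $W\subseteq Z_u$ with $|W|\le\omega$ and
$\diam_u(W)\le2C_0|W|$. For $x\ne y$, let $\delta(x,y)$ be the least total size of a
chain of tiles from $x$ to $y$, or $\infty$ if there is none. The tiles may have
different labels. Put $\delta(x,x)=0$ and $\Ball(z,R)=\{y:\delta(z,y)\le R\}$.
\end{definition}

The function $\delta$ is symmetric and satisfies the triangle inequality. The classes
of agents at finite distance from one another are the \emph{components}. A component
is \emph{small} if it equals $\Ball(z,L)$ for some $z$, and \emph{large} otherwise.

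\begin{definition}[Strands]
A \emph{strand} with label $u$ is a sequence of distinct agents of $Z_u$ that is
$(C_0,400C_0\omega)$-slow in $u$. Two agents are \emph{linked} if they lie on a
common strand; in particular, every agent is linked to herself. The \emph{link
distance} is the graph distance for this relation.
\end{definition}

Agents $a$ and $a'$ \emph{collide} if they have safe edges to the same item.

\begin{lemma}[Collisions]\label{lem:collide}
Let $u$ and $v$ be labels. If a $(u,v)$-cycle meets both $Z_u$ and $Z_v$, then any
two of its agents are linked. Moreover, any two colliding agents $a,a'$ are linked
and satisfy $\delta(a,a')\le\omega$.
\end{lemma}
\begin{proof}
Let $w\in\{u,v\}$ be given by Lemma~\ref{lem:cycle}, let $\ell$ be the length of the
cycle, and let $k=\min\{\ell,\omega\}$. Since $\sqrt\ell\le k$, any $k$ consecutive
agents of the cycle have $d_w$-diameter at most $2C_0k$, so they form a $w$-compact
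set. These sets connect the cycle, and one of them meets $Z_w$. So the whole cycle
lies in $Z_w$. Hence the cycle is a strand, and these sets are tiles.

If $a$ and $a'$ collide, then $M_v(a)=M_u(a')$ for labels with $a\in Z_v$ and
$a'\in Z_u$. So they are equal or consecutive on a $(u,v)$-cycle that meets both
zones, and they share a strand and a tile.
\end{proof}

\begin{lemma}[Tile Balls]\label{lem:ball}
Let $z$ be an agent, let $1\le R\le L$, and write $Y=\Ball(z,R)$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Some label $u$ has $Y\subseteq Z_u$ and $\diam_u(Y)\le100C_0\min\{|Y|,R\}$.
\item If $z$ lies in a large component, then $|Y|\ge(R-\omega)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), if $Y=\{z\}$, use the label owned by $z$. Otherwise, for each
$y\in Y\setminus\{z\}$, take a chain of tiles from $z$ to $y$ of least total size. It
is reduced and lies in $Y$, so its total size is at most $2\min\{|Y|,R\}$. By
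Lemma~\ref{lem:chain}, the label of one of its tiles puts $y$ within distance
$48C_0\min\{|Y|,R\}$ of $z$. Lemma~\ref{lem:star} now gives the diameter bound for
one such label $u$. So $Y$ is $u$-compact. It contains a tile with label $u$, and
therefore lies in $Z_u$.

For (b), some agent of the component lies outside $Y$. Take a reduced chain of tiles
from $z$ to that agent. Its longest initial part of total size at most $R$ has total
size more than $R-\omega$. This part lies in $Y$ and covers each agent at most twice.
\end{proof}

\begin{lemma}[Link Balls]\label{lem:link}
If $z$ lies in a large component, then a single zone contains all agents within link
distance $m$ of $z$.
\end{lemma}
\begin{proof}
Contiguous parts of strands and reversals of strands are strands. So each such agent
is reached from $z$ by a concatenation of at most $m=2^r$ strands. Choose one with as
few strands as possible, and call it a \emph{route}. Nonconsecutive strands of a
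route are disjoint, so each agent occurs on it at most twice. Let $Y$ be the set of
all agents on the routes.

Apply Lemma~\ref{lem:merge} with $\lambda=C_0$ and $s=400C_0\omega$. We have
$s/Q\le n^{-1/2}$ and $Q=O(n(\log\log n)^2)$, so the choice of $m$ gives
\[
 s_{r+1}\le Q\,n^{-1/(4m)}\le\frac{Q}{\log^2n}\le L\le n.
\]
We obtain a label $u$ in which every route is $(3C_0,L)$-slow. It is the label of one
of the strands, so $Z_u$ meets $Y$.

Suppose first that $|Y|\ge L$. A \emph{window} is the set of agents in $L+1$
consecutive terms of a route. Let $W_0$ be the set of agents that occur among the
first $L+1$ terms of some route. Each window has at least $L/2$ agents. So does
$W_0$, which either contains a window or equals $Y$. All these sets have
$d_u$-diameter at most $8C_0L$, so they are $u$-compact. They cover $Y$, and every
window is joined to $W_0$ by a chain of windows. Hence $Y\subseteq Z_u$.

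Now suppose that $|Y|<L$. Every route has fewer than $2L$ terms, so $Y$ is within
$d_u$-distance $7C_0L$ of $z$. By Lemma~\ref{lem:ball}, $\Ball(z,L)$ has at least
$L/4$ agents, lies in a zone $Z_v$, and is within $d_v$-distance $100C_0L$ of $z$.
By Lemma~\ref{lem:star}, the set $Y\cup\Ball(z,L)$ has diameter at most
$200C_0L+4\le C_1L/4$ in some $w\in\{u,v\}$. This set is $w$-compact and meets
$Z_w$, so it lies in $Z_w$.
\end{proof}

\subsection{A Partial Matching with Few Borders}\label{sec:partial}

A \emph{labeling} gives each agent $a$ a label $\lab(a)$ with $a\in Z_{\lab(a)}$. A
\emph{border agent} is one who collides with a differently labeled agent. The safe
edges that witness the collision may come from any labels. There can be many border
agents, but we can confine them to a few places.

\begin{lemma}[Labeling]\label{lem:labeling}
Let $H=n/L$. There is a labeling whose border agents all lie in large components and
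are covered by $O(H\log H)$ sets, each consisting of pairwise linked agents. The
implied constant does not depend on $\kappa$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ball}(a), we can give all agents of a small component the same
label. Colliding agents lie in the same component, so this creates no border agents.
Let $A'$ be the union of the large components.

Choose a maximal set $U\subseteq A'$ whose pairwise $\delta$-distances exceed
$4\omega$. The balls of radius $2\omega$ around its points are disjoint, so
$|U|\le2n/\omega$ by Lemma~\ref{lem:ball}(b). Likewise, choose a maximal set
$\{z_1,\dots,z_K\}\subseteq A'$ whose pairwise distances exceed $L/2$. The balls of
radius $L/4$ around these centers are disjoint and have at least $L/16$ agents each,
so $K\le16H$.

\paragraph{Growing the regions.}
We label $U$ in $K$ rounds. Let $J=\lfloor L/(36\omega)\rfloor$ and
$R_j=L/2+18\omega j$ for $0\le j\le J$, so that $R_J\le L$. Define $\varepsilon$ by
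$(1+\varepsilon)^J=3H$. Then $\varepsilon=O(\omega\log H/L)$. In round $k$, let $U'$
be the set of points of $U$ that are still unlabeled, and put
\[
 f(j)=L/\omega+|U'\cap\Ball(z_k,R_j)|.
\]
Since $L/\omega\le f(j)\le3n/\omega$, some $j<J$ has
$f(j+1)\le(1+\varepsilon)f(j)$. Take a label whose zone contains $\Ball(z_k,L)$, and
give it to all points of $U'\cap\Ball(z_k,R_j+9\omega)$. \emph{Mark} the points of
$U'$ in $\Ball(z_k,R_{j+1})\setminus\Ball(z_k,R_j)$.

Every point of $U$ is within $L/2$ of a center, so it is eventually labeled. A round
marks at most $\varepsilon f(j)$ points, and $f(j)$ is at most $L/\omega$ plus the
number of points labeled in that round. The total number of marked points is
therefore at most
\[
 \varepsilon\bigl(KL/\omega+|U|\bigr)\le18\,\varepsilon n/\omega=O(H\log H).
\]

\paragraph{Locating the borders.}
Give each agent $a\in A'$ the label of a nearest point $\pi(a)\in U$, so that
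$\delta(a,\pi(a))\le4\omega$. If $\pi(a)$ was labeled in round $k$, then
$\delta(z_k,a)\le R_j+13\omega\le L$. Thus $a$ lies in the zone of her label.

Suppose that $a$ and $a'$ collide and have different labels. Then
$\delta(\pi(a),\pi(a'))\le9\omega$, and these two points were labeled in different
rounds. In the earlier round both were in $U'$, one inside
$\Ball(z_k,R_j+9\omega)$ and one outside it. So both were marked. Hence the balls of
radius $4\omega$ around the marked points cover the border agents. By
Lemma~\ref{lem:ball}(a), each such ball lies in a zone $Z_u$ and has $d_u$-diameter
at most $400C_0\omega$. So any two of its agents form a strand.
\end{proof}

Given the labeling, let each agent $a$ request the item $M_{\lab(a)}(a)$, and give
each requested item to one of the agents who request it. Call the resulting partial
matching $X$. Its edges are safe. Agents with the same label request different items,
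so \emph{every unmatched agent is a border agent}.

\subsection{Completion along Alternating Paths}\label{sec:completion}

Join two border agents if their link distance is at most $3$, and call the connected
classes \emph{clusters}. A \emph{representative} of a cluster $\Gamma$ is a label
whose zone contains every agent linked to a member of $\Gamma$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{algo}[Completion by representative scenarios]\label{alg:complete}
\mbox{}\\
\textbf{Input:} The partial matching $X$ and a representative of each cluster.

\smallskip
For each unmatched agent $a_0$, let $u$ represent her cluster, and trace a path as
follows. For $i=0,1,\dots$:
\begin{itemize}[noitemsep,topsep=2pt]
\item If the item $M_u(a_i)$ is unmatched in $X$, end the path at this item.
\item Otherwise, let $a_{i+1}$ be its partner in $X$.
\end{itemize}
After tracing all paths, reassign each agent $a_i$ on each path to $M_u(a_i)$.

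\smallskip
\textbf{Return} the resulting assignment.
\end{algo}
\end{minipage}}
\end{center}

\begin{lemma}[Completion]\label{lem:complete}
If every cluster has a representative, then Algorithm~\ref{alg:complete} returns a
perfect matching of safe edges.
\end{lemma}
\begin{proof}
Consider the path from an unmatched agent $a_0$ in a cluster $\Gamma$ with
representative $u$. It is the connected component of $a_0$ in the union of the
matchings $X$ and $M_u$. So it is a simple augmenting path for $X$.

\paragraph{The path stays near its cluster.}
We prove by induction that each $a_i$ is linked to a member of $\Gamma$, and that
$a_i\in\Gamma$ whenever $i=0$ or $\lab(a_i)\ne\lab(a_{i-1})$. This holds for $i=0$.
Suppose that it holds up to $i$, so that $a_0,\dots,a_i\in Z_u$, and let
$v=\lab(a_{i+1})$. Since $M_u(a_i)=M_v(a_{i+1})$, the agents $a_i$ and $a_{i+1}$
collide, and they are linked by Lemma~\ref{lem:collide}.

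If $\lab(a_i)\ne v$, then $a_{i+1}$ is a border agent within link distance $2$ of
$\Gamma$. Hence $a_{i+1}\in\Gamma$. Otherwise, let $p\le i$ be least such that
$a_p,\dots,a_{i+1}$ all have label $v$. Then $a_p\in\Gamma$ by the induction
hypothesis. We have $M_u(a_j)=M_v(a_{j+1})$ for $p\le j\le i$, so these agents lie on
one $(v,u)$-cycle. That cycle meets $Z_u$ at $a_p$ and $Z_v$ at $a_{i+1}$. By
Lemma~\ref{lem:collide}, $a_{i+1}$ is linked to $a_p$. This completes the induction.
In particular, every $a_i$ lies in $Z_u$, so every new edge is safe.

\paragraph{The paths are disjoint.}
Paths from the same cluster are different connected components of $X\cup M_u$.
Suppose that paths from clusters $\Gamma$ and $\Gamma'$ share an agent or an item. In
the second case, the agents that precede the item on the two paths collide. So in
both cases an agent of one path is linked to an agent of the other. Then $\Gamma$ and
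$\Gamma'$ are within link distance $3$, and $\Gamma=\Gamma'$. Thus we augment $X$
along vertex-disjoint paths, one from each unmatched agent, and the result is a
perfect matching.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The mechanism fixes the labels of Definition~\ref{def:zones}, computes the labeling
of Lemma~\ref{lem:labeling} and the partial matching $X$, and runs
Algorithm~\ref{alg:complete}. All choices are made by a fixed rule, and they depend
only on the rankings.

We check that every cluster $\Gamma$ has a representative. Let $N$ be the number of
covering sets in Lemma~\ref{lem:labeling}. Since
$H\le\log n/(\kappa(\log\log n)^2)$,
\[
 N=O\!\left(\frac{\log n}{\kappa\log\log n}\right),\qquad\text{while}\qquad
 m>\frac{\log n}{16\log\log n}.
\]
Choose $\kappa$ so that $4N\le m$. Assign each border agent to one covering set that
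contains her. Any two members of $\Gamma$ are joined by a sequence of border agents
with steps of link distance at most $3$. The agents of a covering set are pairwise
linked, so we can shorten the sequence until it visits each set at most once and
spends at most one link inside it. Thus $\Gamma$ has link diameter at most
$3(N-1)+N<m$. Fix $z\in\Gamma$, which lies in a large component. Every agent linked
to a member of $\Gamma$ is within link distance $m$ of $z$, so
Lemma~\ref{lem:link} provides a representative.

By Lemmas~\ref{lem:complete} and~\ref{lem:safe}, the output is a perfect matching of
cost at most $3t$ in every scenario. The max-distortion is therefore at most
\[
 3t=O\bigl(\sqrt{nL}\bigr)=O\!\left(\frac{n\log\log n}{\sqrt{\log n}}\right).
 \qedhere
\]
\end{proof}

\section{Discussion}

Rankings alone cannot protect the worst-off agent to within a constant factor, as
they can in voting or on the line. They do, however, constrain the metric over much
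longer distances than the triangle inequality suggests, and this is enough to get
below a linear factor. We close with three directions that our results leave open.

\paragraph{The right exponent.}
A polynomial gap remains between Theorems~\ref{thm:lower} and~\ref{thm:upper}. By
Theorem~\ref{thm:two}, a better lower bound must use at least three metrics. On the
other side, our saving is only polylogarithmic because each level of
Lemma~\ref{lem:merge} replaces an error $s$ by roughly $\sqrt{sn}$. This limits us to
about $\log n$ pieces. We expect that a different way of combining zones can do
better.

\begin{conjecture}
For some constant $\varepsilon>0$, there is a mechanism with max-distortion
$O(n^{1-\varepsilon})$.
\end{conjecture}

\paragraph{Efficient mechanisms.}
For a fixed matching $M$, the metrics $d$ for which $(d,M)$ is a scenario form a
polyhedron. So the labels can be found by solving linear programs for each of the
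$n!$ matchings, and the remaining steps by exhaustive search. We do not know whether
max-distortion $o(n)$ is possible in polynomial time.

\paragraph{Other objectives.}
Corollary~\ref{cor:norms} gives polynomial distortion for every $\ell_p$ norm with
$p>2$, and says nothing for $p\le2$. It would be interesting to locate the first $p$
at which polynomial distortion becomes unavoidable. One can also judge a lottery by
the largest \emph{expected} cost of an agent. Our lower bound does not apply to that
objective, since the special item can be spread over many agents.

\end{document}
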